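# A short proof of Zakharevich's Riemann–Roch theorem for curves of infinite genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakharevich proved a Riemann–Roch theorem for half-forms of class $H^{1/2}$ on a sphere with infinitely many handles. We give a short proof of both parts of that theorem, including the part in which the gluing operator is unbounded. The proof uses one localization estimate, one explicit extension formula and two inequalities between dimensions.

## 1. Introduction

Remove infinitely many discs from the Riemann sphere and glue the boundary circles in pairs by Möbius maps. Multipliers $\psi=(\psi_p)$ on the circles define a line bundle $\mathcal L$, whose degree $d$ is the total winding number. The main theorem of [Z1, §7.5] says that, under certain compactness hypotheses, $\bar\partial$ has index $d$ on the $H^{1/2}$ sections of $\omega^{1/2}\otimes\mathcal L$. The discs may accumulate on a set of positive area.

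**Previous results.** The only proof of this theorem that I know is the original one. The sequel [Z2] allows more general curves, but it treats only functions of class $H^1$ and refers back to [Z1] for half-forms. The infinite-genus theories of Schmidt [S], Merkl [M] and Feldman–Knörrer–Trubowitz [FKT] concern other classes of surfaces; see the comparison in [Z2]. For finitely many circles, the reduction of Riemann–Roch to a boundary problem is classical; see [BW].

**What is new.** The contribution is the proof. Write $h^0$ and $h^1$ for the dimensions of the kernel and cokernel of $\bar\partial$. We show that just one of Zakharevich's two compactness hypotheses gives

$$h^0(1/\psi)\ \le\ h^1(\psi)\ \le\ h^0(\psi)-d\ <\ \infty. \tag{$*$}$$

The other hypothesis gives $(*)$ for $1/\psi$, and then equality holds throughout. Three parts of the original argument are no longer needed.

1. The complementary series of $SL_2(\mathbb C)$ and the almost orthogonal Sobolev subspaces [Z1, §§2.6, 5.6–5.8] are replaced by Jensen's and the Cauchy–Schwarz inequalities (Lemma 2).
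2. The fractional derivatives, mollified extensions and special cut-off operators used to describe the Hardy space [Z1, §§2.7, 5.2–5.4, 6.3] are replaced by an explicit formula (Lemma 3).
3. Pairs of subspaces, relative dimensions and adjoints of unbounded operators [Z1, §§7.1–7.2] are replaced by $(*)$. We do not need the trace map to be surjective.

As a by-product, the theorem holds for smooth multipliers and for any traces with the two properties (T1), (T2) below. No result of [Z1] is used. The results of [Z1] on the Jacobian are not treated here.

**Credit.** The setting, the Cauchy operator and the use of Wiener–Hopf factorization come from [Z1]. The reflection formula in Lemma 3 appears for another purpose in [Z1, §8.7]. Combining an inequality with its dual is a classical way to finish a proof of Riemann–Roch, and [Z1, §7.1] has an abstract version of it.

## 2. Setting and statement

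We work under slightly weaker assumptions than [Z1]; Section 6 checks that they cover that paper. We write $A\lesssim B$ if $A\le CB$, with $C$ independent of the indices and functions involved.

### Discs

Let $K_i=\{|z-c_i|\le r_i\}$, $i\in I$, be a countable family of discs. Let $B_i\supset K_i$ be open discs with bounded union. We assume:

* **(G1)** The closures $\overline{B_i}$ have pairwise disjoint neighbourhoods, and for fixed $1<\lambda\le\Lambda$,
$$\{|z-c_i|<\lambda r_i\}\subset B_i\subset\{|z-c_i|<\Lambda r_i\}.$$
* **(G2)** The matrix $a_{ij}=\sqrt{r_ir_j}/|c_i-c_j|$, with $a_{ii}=0$, is bounded on $\ell^2(I)$.

The columns of this matrix are square summable, and $\lambda(r_i+r_j)\le|c_i-c_j|\lesssim1$ for $i\neq j$. Hence

$$\sum_i r_i<\infty,\qquad |x-y|\ge(1-\lambda^{-1})|c_i-c_j|\quad(x\in K_i,\ y\in K_j,\ i\ne j). \tag{1}$$

### Sobolev spaces

Put
$$W=H^{1/2}(\mathbb{CP}^1,\omega^{1/2}),\qquad W'=H^{-1/2}(\mathbb{CP}^1,\omega^{1/2}\otimes\bar\omega).$$
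We write $u$ for the half-form $u(z)\,dz^{1/2}$. A half-form that is holomorphic at $\infty$ has $u=O(1/z)$ there. For $U\subset\mathbb C$ put

$$[u]_U^2=\iint_{U\times U}\frac{|u(x)-u(y)|^2}{|x-y|^3}\,dA(x)\,dA(y),\qquad \|u\|_i^2=\frac1{r_i}\int_{B_i}|u|^2\,dA+[u]_{B_i}^2 .$$

Besides elementary Fredholm theory, we use the following textbook facts; see [LM, DPV] for the Sobolev spaces.

* **(F1)** Integration identifies $W'$ with the dual of $W$. The map $\bar\partial:W\to W'$ is an isomorphism: it is elliptic, it is injective by Liouville's theorem, and its transpose is $-\bar\partial$.
* **(F2)** $[u]_{\mathbb C}^2$ is a constant multiple of $\int|\xi||\hat u|^2$. For $u$ supported in a fixed disc it is comparable to $\|u\|_W^2$.
* **(F3)** For a disc $U$, the space $H^{1/2}(U)$, with squared norm $\|u\|^2_{L^2(U)}+[u]_U^2$, is the interpolation space $[L^2(U),H^1(U)]_{1/2}$.

Let $W_0\subset W$ and $W_0'\subset W'$ be the closed spans of the elements supported in a single $K_i$. Put
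$$X=W/W_0,\qquad Y=W'/W_0'.$$
By (F1), $\bar\partial:X\to Y$ is onto. Its kernel is the *Hardy space* $\mathcal H=\bar\partial^{-1}(W_0')/W_0$.

### Boundary values

Split $L_i=L^2(\partial K_i,|dz|)$ as $L_i^+\oplus L_i^-$, the closed spans of $(z-c_i)^n$ for $n\ge0$ and for $n<0$. Let $L$ and $L^\pm$ be the Hilbert sums over $i$.

Restriction to a circle is not bounded on $H^{1/2}$, so [Z1] uses a mollified restriction. We allow any linear maps $\rho_i:W\to L_i$ with these two properties:

* **(T1)** $\|\rho_iu\|\lesssim\|u\|_i$.
* **(T2)** If $u$ is holomorphic in $B_i\setminus K_i$, then $\rho_iu$ is its boundary value. That is, the Fourier series of $\rho_i u$ is the Laurent series of $u$.

By (T2) and continuity, each $\rho_i$ vanishes on $W_0$, so it is defined on $X$. Write $\rho=(\rho_i)=\rho^++\rho^-$.

An element $f_j\in L_j^-$ extends holomorphically to $\mathbb{CP}^1\setminus K_j$ by its Laurent series, or equivalently by a Cauchy integral. For $f\in L^-$ with finitely many nonzero components, define the *Cauchy operator*

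$$(\mathbf Kf)_i=\sum_{j\ne i}f_j\big|_{\partial K_i}\in L_i^+ .$$

Lemma 3 will show that it extends to a bounded operator $\mathbf K:L^-\to L^+$.

### Gluing

Split $I$ into pairs $\{p,p'\}$, $p\in I_+$. For each $p$ fix $\varphi_p\in SL_2(\mathbb C)$ that maps $\partial K_p$ onto $\partial K_{p'}$, reversing orientation. The pull-back of half-forms
$$\varphi_p^*f=(f\circ\varphi_p)\,(d\varphi_p/dz)^{1/2}$$
is a unitary map $L_{p'}\to L_p$. It takes $L_{p'}^\pm$ onto $L_p^\mp$, because $\varphi_p$ exchanges inside and outside.

Let $\psi_p$ be a smooth nowhere vanishing function on $\partial K_p$, with winding number $d_p$. Assume that $F=\{p:d_p\ne0\}$ is finite, and put $d=\sum_p d_p$. Write
$$f_{[p]}=(f_p,f_{p'}),\qquad M_p^\pm=L_p^\pm\oplus L_{p'}^\pm,\qquad G_pf=\varphi_p^*f_{p'}-\psi_pf_p .$$
Let $G_p^\pm:M_p^\pm\to L_p$ be the restrictions of $G_p$.

**Lemma 1.** *The operator $G_p^-$ is Fredholm of index $d_p$. It is invertible if $d_p=0$.*

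*Proof.* Via $\varphi_p^*$, it is the map $(a,b)\mapsto a-\psi_pb$ from $L_p^+\oplus L_p^-$ to $L_p$. Let $w=(z-c_p)/r_p$. Write $\psi_p=w^{d_p}e^{h_++h_-}$, where $h_+$ and $h_-$ are the nonnegative and negative parts of the Fourier series of a smooth function. Multiplication by $e^{h_\pm}$ is an automorphism of $L_p^\pm$, and
$$a-\psi_pb=e^{h_+}\big(e^{-h_+}a-w^{d_p}e^{h_-}b\big).$$
So we may assume $\psi_p=w^{d_p}$, and then the claim is clear in the basis $w^n$. ∎

For $p\notin F$ put $\Pi_{\psi,p}=-(G_p^-)^{-1}G_p^+:M_p^+\to M_p^-$. Its graph is the set of pairs satisfying $G_pf=0$. For $p\in F$ let $\Pi_{\psi,p}:M_p^+\to M_p^-$ be any bounded operator.

Let $\Pi_\psi=\bigoplus_p\Pi_{\psi,p}$. This is a possibly unbounded operator from $L^+$ to $L^-$, taken on its maximal domain. The statement "$\Pi_\psi\mathbf K$ is compact" includes that the product is defined on all of $L^-$.

Finally, put
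$$X_\psi=\{u\in X: G_p\rho u=0\text{ for all }p\},\qquad D_\psi=\bar\partial:X_\psi\to Y,$$
$$h^0(\psi)=\dim\ker D_\psi,\qquad h^1(\psi)=\dim\big(Y/\overline{\operatorname{im}D_\psi}\big).$$
As in [Z1, §7.1], the cokernel is the quotient by the closure of the image.

**Theorem (Zakharevich).**

1. *If $\Pi_\psi\mathbf K$ and $\Pi_{1/\psi}\mathbf K$ are compact, then $h^0(\psi)$ and $h^1(\psi)$ are finite and*
$$h^0(\psi)-h^1(\psi)=d.$$
*Moreover, $h^1(\psi)=h^0(1/\psi)$.*
2. *If $\Pi_\psi$ is bounded and $\mathbf K$ is compact, then $D_\psi$ is Fredholm of index $d$.*

## 3. Localization

**Lemma 2.**

(a) *We have $\sum_i\|u\|_i^2\lesssim\|u\|_W^2$. In particular, $\rho:X\to L$ is bounded.*

(b) *The forms that vanish on all but finitely many $B_i$ are dense in $W$.*

*Proof.* (a) After multiplying by a fixed cut-off, we may assume that $u$ is supported in a fixed disc. Let $m_i$ be the mean of $u$ over $K_i$. Jensen's inequality gives
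$$\int_{B_i}|u-m_i|^2\le\frac1{\pi r_i^2}\int_{B_i}\int_{K_i}|u(x)-u(y)|^2\lesssim r_i[u]_{B_i}^2 .$$
Hence $\|u\|_i^2\lesssim[u]_{B_i}^2+r_i|m_i|^2$. The $B_i$ are disjoint, so $\sum_i[u]_{B_i}^2\le[u]^2_{\mathbb C}$.

To estimate the means, take a finitely supported sequence $t$ and put $\mu=\pi^{-1}\sum_it_ir_i^{-3/2}\mathbf 1_{K_i}$. In the plane, the Fourier transform of $|x|^{-1}$ is a multiple of $|\xi|^{-1}$. So Cauchy–Schwarz gives

$$\Big|\sum_it_ir_i^{1/2}m_i\Big|^2=\Big|\int u\mu\Big|^2\lesssim\int|\xi||\hat u|^2\int\frac{|\hat\mu|^2}{|\xi|}\lesssim[u]_{\mathbb C}^2\iint\frac{|\mu(x)||\mu(y)|}{|x-y|}.$$

Use scaling for the diagonal terms of the last integral and (1) for the others. The integral is then at most a constant times
$$\sum_i|t_i|^2+\sum_{i,j}a_{ij}|t_i||t_j|\lesssim\|t\|_{\ell^2}^2 .$$
Thus $\sum_ir_i|m_i|^2\lesssim[u]_{\mathbb C}^2$, and (F2) finishes the proof.

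(b) We may assume $I=\mathbb N$. Fix a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $|w|\le\Lambda$. Put $\chi_i(z)=\chi((z-c_i)/r_i)$ and $\eta_n=\sup_{i>n}\chi_i$. Since
$$|\eta_n(x)-\eta_n(y)|^2\le\sum_{i>n}|\chi_i(x)-\chi_i(y)|^2,$$
scaling and (1) give $[\eta_n]_{\mathbb C}^2\le[\chi]_{\mathbb C}^2\sum_{i>n}r_i\to0$. The $\eta_n$ are supported in a fixed disc. So for smooth $u$ we have $(1-\eta_n)u\to u$ in $W$, and $(1-\eta_n)u$ vanishes on $B_i$ for $i>n$. Smooth forms are dense in $W$. ∎

We also need an inequality on a single disc $U$ centred at $0$. Split a function $v$ on $U$ into angular modes $v_n$, so that $v_n(\zeta w)=\zeta^nv_n(w)$ for $|\zeta|=1$. Then
$$\sum_n\|v_n\|_{L^2}^2=\|v\|_{L^2}^2,\qquad \sum_n(1+n^2)\|v_n\|_{L^2}^2\lesssim\|v\|_{H^1}^2 .$$
Interpolating by (F3), we get

$$\sum_{n\in\mathbb Z}(1+|n|)\|v_n\|_{L^2(U)}^2\lesssim\|v\|_{H^{1/2}(U)}^2 . \tag{2}$$

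## 4. The Hardy space

Consider the bounded symmetric bilinear form on $L$
$$\langle f,g\rangle=\sum_i\oint_{\partial K_i}f_i\,g_i\,dz .$$

**Lemma 3.**

(a) *The map $\rho^-:\mathcal H\to L^-$ is an isomorphism. Its inverse $E$ satisfies $\rho Ef=f+\mathbf Kf$. In particular, $\mathbf K$ is bounded.*

(b) *For each $i$, the map $f\mapsto(\mathbf Kf)_i$ is compact.*

(c) *We have $\langle\rho u,\rho v\rangle=0$ for all $u,v\in\mathcal H$.*

*Proof.* (a) Call $f\in L^-$ *elementary* if it has finitely many nonzero components, each a finite sum
$$f_i=r_i^{-1/2}\sum_{n\ge1}b_nw^{-n},\qquad w=(z-c_i)/r_i .$$
Here $\|f_i\|^2=2\pi\sum|b_n|^2$, and elementary $f$ are dense in $L^-$. For such $f$ put $Ef=\sum_iE_if_i$, where

$$E_if_i=\begin{cases}r_i^{-1/2}\sum b_nw^{-n},&|w|\ge1,\\[2pt] r_i^{-1/2}\sum b_n\bar w^{\,n},&|w|\le1.\end{cases}$$

Each $E_if_i$ is a Lipschitz half-form on the sphere, holomorphic off $K_i$.

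Let $u\in W$, and put $v(w)=r_i^{1/2}u(c_i+r_iw)$ on $U=\{|w|<\lambda\}$. Then $\|v\|_{H^{1/2}(U)}\le\|u\|_i$. By Cauchy–Schwarz and (2),

$$\begin{aligned}\Big|\int u\,\partial_{\bar z}(E_if_i)\,dA\Big|&=\Big|\sum_{n\ge1}nb_n\int_{|w|<1}v_{n-1}\,\bar w^{\,n-1}\,dA\Big|\\&\le\sum_{n\ge1}|b_n|\sqrt{\pi n}\,\|v_{n-1}\|_{L^2(U)}\ \lesssim\ \|f_i\|\,\|u\|_i .\end{aligned}$$

Summing over $i$ and using Lemma 2(a) gives $\|\bar\partial Ef\|_{W'}\lesssim\|f\|$. By (F1), $E$ extends to a bounded map $L^-\to W$, and $\bar\partial Ef\in W_0'$. So $E$ induces a bounded map into $\mathcal H$.

By continuity, for every $f_i\in L_i^-$ the form $E_if_i$ agrees off $K_i$ with the holomorphic extension of $f_i$. So (T2) gives $\rho Ef=f+\mathbf Kf$ when $f$ has finitely many nonzero components. Since $\rho E$ is bounded, so is $\mathbf K$, and the identity holds on all of $L^-$. In particular, $\rho^-E=1$.

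Conversely, let $g\in W'$ be supported in one $K_i$, and let $u=\bar\partial^{-1}g$. This form is holomorphic off $K_i$. By (T2), $\rho_ju\in L_j^+$ for $j\ne i$, while $\rho_iu$ lies in $L_i^-$ and has $u$ as its holomorphic extension. Hence $u-E\rho^-u$ is supported in $K_i$. By linearity and continuity,
$$(1-E\rho^-)\,\bar\partial^{-1}W_0'\subset W_0 .$$
This says that $E\rho^-=1$ on $\mathcal H$.

(b) For $\|f\|\le1$, the functions $Ef-E_if_i$ are holomorphic in $B_i$ and bounded in $L^2(B_i)$. Their restrictions to $\partial K_i$ are the $(\mathbf Kf)_i$. Apply Montel's theorem.

(c) By continuity we may take $u=Ef$ and $v=Eg$ with $f,g$ elementary. Then $\rho u$ and $\rho v$ are the restrictions of the rational functions $\sum f_j$ and $\sum g_j$. Their product has poles only at the centres $c_j$ and is $O(z^{-2})$ at infinity. So the sum of its residues is zero. ∎

## 5. Proof of the theorem

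Suppose that $f$ satisfies the $p$-th gluing condition for $\psi$, and $g$ satisfies it for $1/\psi$. Then $\varphi_p$ pulls $f_{p'}g_{p'}\,dz$ back to $f_pg_p\,dz$. Since $\varphi_p$ reverses orientation,

$$\langle f_{[p]},g_{[p]}\rangle=0 . \tag{3}$$

**Step 1. We always have $h^0(1/\psi)\le h^1(\psi)$.**

Let $v\in\ker D_{1/\psi}=\mathcal H\cap X_{1/\psi}$. The bounded functional $u\mapsto\langle\rho u,\rho v\rangle$ on $X$ vanishes on $\mathcal H$ by Lemma 3(c), and on $X_\psi$ by (3). So it defines a bounded functional on $Y\cong X/\mathcal H$ that annihilates $\operatorname{im}D_\psi$.

Suppose this functional is zero. For $n\ge0$, test it on a smooth $u$ that equals $(z-c_i)^n$ on $B_i$ and vanishes on every other $B_j$. Such a $u$ exists by (G1). We get
$$\oint_{\partial K_i}(z-c_i)^n\rho_iv\,dz=0\qquad(i\in I,\ n\ge0).$$
Thus $\rho^-v=0$, and $v=0$ by Lemma 3(a). So $\ker D_{1/\psi}$ embeds in the dual of $Y/\overline{\operatorname{im}D_\psi}$.

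**Step 2. If $\Pi_\psi\mathbf K$ is compact, then $h^1(\psi)\le h^0(\psi)-d<\infty$.**

Let $X_0=\{u\in X:\rho^+u\in\operatorname{Dom}\Pi_\psi\}$. This subspace has three properties:

* It is dense in $X$, by Lemma 2(b).
* It contains $\mathcal H$, since $\rho^+E=\mathbf K$ maps into $\operatorname{Dom}\Pi_\psi$.
* It contains $X_\psi$, since $\Pi_{\psi,p}(\rho^+u)_{[p]}=(\rho^-u)_{[p]}$ for $u\in X_\psi$ and $p\notin F$.

Define a Hilbert space $Z$ and a linear map $J:X_0\to Z$ by

$$Z=\bigoplus_{p\notin F}M_p^-\oplus\bigoplus_{p\in F}L_p,\qquad (Ju)_p=\begin{cases}(\rho^-u-\Pi_\psi\rho^+u)_{[p]},&p\notin F,\\ G_p\rho u,&p\in F.\end{cases}$$

Then $\ker J=X_\psi$. By Lemma 3(a), the operator $T=JE:L^-\to Z$ is

$$(Tf)_p=\begin{cases}f_{[p]}-(\Pi_\psi\mathbf Kf)_{[p]},&p\notin F,\\ G_p^-f_{[p]}+G_p^+(\mathbf Kf)_{[p]},&p\in F.\end{cases}$$

The first summands form a Fredholm operator of index $d$, by Lemma 1. The second summands form a compact operator, by the hypothesis and Lemma 3(b). So $T$ is Fredholm of index $d$.

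The map $E$ identifies $\ker T$ with $\mathcal H\cap X_\psi=\ker D_\psi$. Hence $h^0(\psi)$ is finite and $\dim(Z/\operatorname{im}T)=h^0(\psi)-d$. The maps $\bar\partial$ and $J$ induce

$$\bar\partial X_0/\operatorname{im}D_\psi\ \cong\ X_0/(X_\psi+\mathcal H)\ \hookrightarrow\ Z/\operatorname{im}T . \tag{4}$$

So $\operatorname{im}D_\psi$ has codimension at most $h^0(\psi)-d$ in the dense subspace $\bar\partial X_0$ of $Y$. Its closure therefore has at most that codimension in $Y$. Together with Step 1, this proves $(*)$.

**Step 3. Proof of part 1.**

Apply $(*)$ to $\psi$ and to $1/\psi$, which has degree $-d$:
$$h^0(1/\psi)\le h^1(\psi)\le h^0(\psi)-d\le h^1(1/\psi)-d\le h^0(1/\psi).$$
All these numbers are finite, and they must be equal.

**Step 4. Proof of part 2.**

The form $\langle\ ,\ \rangle$ vanishes on $M_p^+$ and on $M_p^-$. It identifies each of these spaces isometrically with the dual of the other, as one sees in the bases $(z-c_i)^n$. For $p\notin F$ and $f,g\in M_p^+$, apply (3) to $f+\Pi_{\psi,p}f$ and $g+\Pi_{1/\psi,p}\,g$. This gives $\langle\Pi_{\psi,p}f,g\rangle=-\langle f,\Pi_{1/\psi,p}\,g\rangle$, and so

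$$\|\Pi_{1/\psi,p}\|=\|\Pi_{\psi,p}\|\qquad(p\notin F). \tag{5}$$

Thus $\Pi_{1/\psi}$ is bounded too, and part 1 applies. Also $X_0=X$, so by (4) the image of $D_\psi$ has finite codimension in $Y$. The image of a bounded operator between Banach spaces is closed if it has finite codimension. Hence $D_\psi$ is Fredholm, and its index is $d$ by part 1. ∎

**Remark (a geometric criterion).** By (1), the block $L_j^-\to L_i^+$ of $\mathbf K$ has Hilbert–Schmidt norm $\lesssim a_{ij}$. Put $s_p=s_{p'}=\|\Pi_{\psi,p}\|$, and suppose $(s_ia_{ij})$ is dominated entrywise by the matrix of a compact operator on $\ell^2$. Then $\Pi_\psi\mathbf K$ is the norm limit of its truncations to finitely many block rows, which are compact by Lemma 3(b). By (5), both hypotheses of part 1 hold. The same argument with $s_i=1$ gives a criterion for compactness of $\mathbf K$.

## 6. The setting of [Z1] is covered

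**The discs.** In [Z1, §6.1] the discs are *well separated*. This implies that they have disjoint concentric enlargements $\widetilde K_i$, by a fixed factor, whose union is not dense. It also implies that the matrix $(e^{-l_{ij}/2})$ is bounded on $\ell^2$, where $l_{ij}$ is the conformal distance between $\widetilde K_i$ and $\widetilde K_j$.

Choose the coordinate $z$ so that $\infty\notin\overline{\bigcup\widetilde K_i}$. The conformal distance $l$ between $K_i$ and $K_j$ satisfies $l\ge l_{ij}$ and
$$e^{l}\le2\cosh l=\frac{|c_i-c_j|^2-r_i^2-r_j^2}{r_ir_j}\le a_{ij}^{-2}.$$
So $a_{ij}\le e^{-l_{ij}/2}$, which gives (G2).

Each disc comes with a Möbius chart $\tau_i$ that takes $\{|w|\le1\}$ onto $K_i$ and $\{|w|\le R\}$ into $\widetilde K_i$, for a fixed $R>1$. The mollifiers of [Z1] are supported in a fixed collar $1\le|w|\le R_0<R$. Choose $R_1\in(R_0,R)$ and put $B_i=\tau_i(\{|w|<R_1\})$.

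The maps $(\tau_i-c_i)/r_i$ are automorphisms of the unit disc with no pole in $|w|\le R$. They therefore lie in a compact family of conformal embeddings of $\{|w|\le R_1\}$. This gives (G1), and also
$$\|\tau_i^*u\|_{H^{1/2}(|w|<R_1)}\lesssim\|u\|_i. \tag{6}$$

**The traces.** Put $w=e^{y+\sqrt{-1}\,x}$ and expand
$$\tau_i^*u=\sum_{k\in\mathbb Z+1/2}U_k(y)\,e^{\sqrt{-1}\,kx}\,(dw/w)^{1/2}.$$
The mollified restriction of [Z1, §§5.2–5.3] averages $U_k$ against $\sigma(|k|y)$, where $\sigma$ is a fixed bump function supported in $y\ge0$. It is normalized to be exact on holomorphic forms, for which $U_k$ is a multiple of $e^{ky}$. So its $k$-th Fourier coefficient is
$$\int\sigma(|k|y)\,U_k(y)\,dy\ \Big/\int\sigma(|k|y)\,e^{ky}\,dy .$$

Property (T2) holds by this normalization, since boundary values do not depend on the chart. The denominator is $\gamma_\pm/|k|$, where the nonzero constant $\gamma_\pm$ depends only on the sign of $k$. By Cauchy–Schwarz, the squared modulus of the coefficient is
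$$\lesssim|k|\int_0^{\log R_0}|U_k|^2\,dy .$$
Now (2) and (6) give (T1).

**The spaces and operators.** The generalized Sobolev spaces of [Z1, §2.4] are the quotients by the closure of the set of elements supported in $\bigcup K_i$. Such a support is compact and is covered by the disjoint open sets $B_i$, so it meets only finitely many $K_i$. These quotients are therefore our $X$ and $Y$.

The gluing conditions imposed in [Z1, §6.6] for $p$ and for $p'$ are equivalent. Hence
$$X_\psi=H^{1/2}_{\rm weak}(\bar M,\omega^{1/2}\otimes\mathcal L),\qquad Y=H^{-1/2}_{\rm weak}(\bar M,\omega^{1/2}\otimes\mathcal L\otimes\bar\omega).$$
The operators $\mathbf K$ and $\Pi_\psi$ are those of [Z1, §7.3].

**Finitely many non-circular contours.** In [Z1, §6.7], finitely many $K_i$ may be Jordan domains with smooth boundary, the $\varphi_p$ still being Möbius maps. Our proof covers this case too.

For such an $i$, let $c_i$ be an interior point, let $r_i=1$, and let $B_i$ be a smoothly bounded neighbourhood of $K_i$. The size condition in (G1), and (G2), are imposed only on the discs. Read (T2) in the coordinate given by the Riemann map $\Phi_i$ from the exterior of $K_i$ to the exterior of the unit disc. The mollified restriction in this coordinate is an admissible trace.

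We use the following classical facts about smooth Jordan curves [B].

* The spaces $L_i^\pm$ are the Hardy spaces of the two sides, and $L_i=L_i^+\oplus L_i^-$ is a topological direct sum.
* The two projections are Cauchy integrals and preserve smoothness.
* The map $\Phi_i$ is a diffeomorphism up to the boundary. Pull-back of half-forms by $\Phi_i$ identifies the exterior Hardy spaces.

The proof then changes in three places.

1. In Lemma 1, take $h_\pm$ to be the two Cauchy projections of the logarithm.
2. In Lemma 3, define $E_i$ by transporting the unit-disc operator to the exterior of $K_i$ by $\Phi_i$, and then applying a bounded Sobolev extension into $K_i$. This is a bounded map $L_i^-\to W$ that gives the holomorphic extension off $K_i$. For finitely many indices, nothing more about $E_i$ is used.
3. In Lemma 2 and in (5), omit these finitely many indices. Each of them contributes a bounded term or a bounded block.

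The rest of the proof is unchanged.
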